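\documentstyle[preprint,eqsecnum,aps]{revtex}
\begin{document}
\draft
\title{Exact Wulff Construction for Deformable Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The shape of a two-dimensional droplet with $XY$ order must be found
together with its texture. We solve this problem for every positive
continuous line tension and every area. Among all simply connected,
defect-free droplets there is exactly one of least energy, up to rigid
motions. It is obtained by quadrature from a strictly concave
variational problem for one scalar function on the rigid Wulff shape.
Its cusps correspond one to one with the corners of that shape and
have the same angles, whatever the size and the stiffness. In
particular, the circle with a virtual boojum found by Rudnick and
Bruinsma is the global minimum when the anisotropy is a first
harmonic. No expansion about a circle is made.
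\end{abstract}

\section{Introduction}

The equilibrium shape of a crystal is an intersection of half-spaces,
one for each orientation of the surface, placed at distances
proportional to the surface energy. This is the construction of Wulff
\cite{Wulff,BCF}. It applies to any anisotropy, it gives the absolute
minimum of the energy, and the minimum is unique.

In a liquid crystal the axes to which the surface energy refers can
bend. Tilted domains in Langmuir monolayers are a two-dimensional
example. They show ``virtual boojum'' textures and cusp-like
protrusions \cite{RM,Fang}. The texture couples distant parts of the
boundary, so Wulff's argument does not apply.

Rudnick and Bruinsma (RB) \cite{RB} extended the construction to
nearly circular droplets with $XY$ order. For the line tension
$\sigma_0+a_1\cos\phi$ they showed that a circle with a virtual boojum
is stationary in both shape and texture. On adding a small term
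$a_2\cos2\phi$ they predicted a cusp in all large droplets. Galatola
and Fournier \cite{GF} pointed out that this cusp is absent. Rudnick
and Loh \cite{RL} attributed it to an approximation, and derived a
local condition for a cusp at a mirror-symmetric tip. Pettey and
Lubensky \cite{PL} expanded the first-harmonic energy to second order
about the circle, and found the circle stable when the line tension is
positive. Strongly deformed droplets have been computed by finite
elements \cite{LR} and within families of trial shapes \cite{BOS}. In
the mathematical literature, minimizers of related energies have been
shown to exist under geometric restrictions \cite{LP,LW}, and Geng and
Lin \cite{GL} have treated planar droplets with strict tangential
anchoring. To our knowledge, the global minimum of the RB energy has
not been identified, or shown to be unique, for a general line
tension.

We do both here. Section \ref{energy} defines the problem. Section
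\ref{construction} gives the construction and states the result.
Section \ref{bound} shows that every other droplet has a higher
energy, and Section \ref{cusps} discusses cusps and examples. The
analytic estimates are proved in the Appendices.

Three known ideas are used. The lower bound combines a calibration
with the Neumann problem from Cabr\'e's proof of the isoperimetric and
Wulff inequalities \cite{Cabre}. The gradient estimate is a maximum
principle of the $P$-function type \cite{Sperb}. Self-overlap is
excluded by a reflection modeled on that of Ahlfors and Weill
\cite{AW}.

\section{Free energy and the rigid Wulff shape} \label{energy}

Let $\Theta$ be the director angle in a domain $\Omega$, and let
$n=e^{i\theta}$ be the outward normal. The energy is
\begin{equation}
H=H_{\rm el}+H_{\rm line}
=\frac{\kappa}{2}\int_\Omega|\nabla\Theta|^2\,d^2z
+\oint_{\partial\Omega}\sigma(\theta-\Theta)\,ds . \label{H}
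\end{equation}
We assume only that $\sigma$ is continuous, positive and
$2\pi$-periodic. We measure energy in units of $2\kappa$, so that
$\kappa=1/2$. Vectors are written as complex numbers, with
$u\cdot v={\rm Re}(\bar uv)$. Subscripts $z$ and $\bar z$ denote the
usual complex derivatives.

A {\em droplet} is a Jordan domain $\Omega$ with rectifiable boundary,
together with a single-valued $\Theta$ of finite elastic energy. The
boundary values of $\Theta$ are the trace of $\Theta\circ F$, where
$F$ maps the unit disc conformally onto $\Omega$. For a Lipschitz
domain this is the ordinary trace. No symmetry, convexity or
smoothness is required. We minimize $H$ at fixed area $A$. The energy
is unchanged by the rigid motions
$z\rightarrow e^{i\vartheta}z+z_1$,
$\Theta\rightarrow\Theta+\vartheta$.

For a uniform texture the best shape is a dilate of
\begin{equation}
K=\{p:\ p\cdot e^{i\phi}\le\sigma(\phi)\ \mbox{for all }\phi\}.
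\label{K}
\end{equation}
This convex set contains the disc $|p|\le\min\sigma$ and lies in the
disc $|p|\le\max\sigma$. We write $K^\circ$ for its interior and $|K|$
for its area. Every point of $\partial K$ saturates one of the
constraints. Hence
\begin{equation}
p\cdot e^{i\phi}=\sigma(\phi) \label{support}
\end{equation}
wherever $\partial K$ has a unique outward normal $e^{i\phi}$. We call
$K$ {\em smooth} if $\partial K$ is $C^\infty$ with positive
curvature.

\section{Wulff construction with a deformable texture}
\label{construction}

\subsection{The recipe and the result}

Fix $\lambda>0$, which will be the pressure in the droplet. For each
$p$ the equation
\begin{equation}
\lambda\rho^2+|\rho p-q|^2=\rho \label{ellipsoid}
\end{equation}
describes an ellipsoid in the three-dimensional space of $(q,\rho)$.
Its upper half is the graph of
\begin{equation}
\rho(p,q)=\frac{1+2p\cdot q+
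\sqrt{(1+2p\cdot q)^2-4(\lambda+|p|^2)|q|^2}}{2(\lambda+|p|^2)}
\label{rho}
\end{equation}
over the ellipse $2|q|\sqrt{\lambda+|p|^2}\le1+2p\cdot q$. Thus $\rho$
is strictly concave in $q$, with negative definite Hessian inside the
ellipse. The construction has two steps. First, find
\begin{equation}
m(\lambda)=\max_\psi\int_K\rho(p,\nabla\psi)\,d^2p , \label{m}
\end{equation}
where $\psi$ is Lipschitz, vanishes on $\partial K$, and has its
gradient in the ellipse almost everywhere. Second, with
$q=\nabla\psi$ for the maximizer, integrate
\begin{equation}
\nabla\Theta=-i\,\frac{\partial\rho}{\partial q},\qquad
dz=e^{i\Theta}(\rho\,dp+iq\,d\Theta). \label{recipe}
\end{equation}
The point $p$ of the rigid shape is moved to $z(p)$ and given the
director angle $\Theta(p)$. Our result is the following.

\begin{enumerate}
\item[(i)] {\em For each $\lambda>0$ the maximizer is unique. The map
$z$ is a bi-Lipschitz homeomorphism of $K$ onto the closure of a
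domain $\Omega_\lambda$, and $\Theta$ defines a Lipschitz harmonic
function $\Theta_\lambda$ on $\Omega_\lambda$.}
\item[(ii)] {\em The area of $\Omega_\lambda$ is
$A(\lambda)=-m'(\lambda)$. It decreases continuously and strictly from
$\infty$ to $0$.}
\item[(iii)] {\em Every droplet of area $A$ satisfies
\begin{equation}
H\ge\min_{\lambda>0}\,[m(\lambda)+\lambda A]. \label{main}
\end{equation}
Equality holds if and only if the droplet is a rigid motion of
$(\Omega_\lambda,\Theta_\lambda)$, where $A(\lambda)=A$.}
\item[(iv)] {\em The tangent to $\partial\Omega_\lambda$ is continuous
except at the images of the corners of $K$. There it jumps by the same
angle as the tangent to $\partial K$.}
\end{enumerate}

\subsection{The droplet generated by $\psi$}

Parameterize the ellipsoid by $\omega=p-q/\rho$, and put
$\chi=p-\omega$. Then
\begin{equation}
\rho=\frac{1}{\lambda+|\omega|^2},\qquad q=\rho\chi .
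\end{equation}
Its open upper half is the set on which
\begin{equation}
\Delta\equiv\lambda+2p\cdot\omega-|\omega|^2
=\lambda+|p|^2-|\chi|^2=\rho^{-1}+2\omega\cdot\chi \label{Delta}
\end{equation}
is positive. Implicit differentiation of Eq.~(\ref{ellipsoid}) gives
\begin{equation}
V\equiv\frac{\partial\rho}{\partial q}=\frac{2\omega}{\Delta},\qquad
\frac{\partial\rho}{\partial p}=-\rho V,\qquad
\frac{\partial\rho}{\partial\lambda}=-\frac{\rho}{\Delta}.
\label{derivs}
\end{equation}
The extremum equation is therefore
\begin{equation}
\nabla\cdot V=0\ \mbox{ in }K^\circ,\qquad
\psi=0\ \mbox{ on }\partial K . \label{EL}
\end{equation}

Consider a solution that is smooth in $K^\circ$ and has $\Delta>0$.
Equation (\ref{EL}) is the integrability condition for $\Theta$. The
exterior derivative of the expression for $dz$ is
\[
ie^{i\Theta}\left[\rho V+\nabla\rho-(V\cdot\nabla)q\right]d^2p ,
\]
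where $\nabla\rho$ is the total gradient. This vanishes by
Eq.~(\ref{derivs}) and the symmetry of the Hessian of $\psi$. So $z$
also exists. Its Jacobian is $\rho^2(1+(i\chi)\cdot\nabla\Theta)$,
that is,
\begin{equation}
d^2z=\frac{\rho}{\Delta}\,d^2p . \label{jac}
\end{equation}
We may therefore use $z$ as a local coordinate.

Rotate the three vectors to the laboratory frame:
\[
\xi=e^{i\Theta}p,\qquad b=e^{i\Theta}\omega,\qquad
g=e^{i\Theta}\chi=\xi-b .
\]
Equations (\ref{recipe}) are algebraically equivalent to
\begin{equation}
i\,d\Theta=b\,d\bar z-\bar b\,dz,\qquad
d\xi=\lambda\,dz+b^2\,d\bar z . \label{lab}
\end{equation}
To see this, note that the second of Eqs.~(\ref{recipe}) says
$d\xi=\rho^{-1}dz+ib\,d\Theta$. Its scalar product with $-2ib$ turns
the first equation, $\Delta\,d\Theta=-2(i\omega)\cdot dp$, into
$d\Theta=-2(ib)\cdot dz$. Substitution gives Eqs.~(\ref{lab}), and the
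steps are reversible.

By Eqs.~(\ref{lab}), $\bar\xi-\lambda\bar z$ is holomorphic with
derivative $\bar b^2$. Hence $\bar b=-i\Theta_z$ is holomorphic and
$\Theta$ is harmonic. Also $d\psi=\rho\chi\cdot dp=g\cdot dz$, so as a
function of $z$,
\begin{equation}
\nabla_z\psi=g,\qquad g_z=\lambda,\qquad\nabla_z^2\psi=2\lambda .
\label{torsion}
\end{equation}
In particular $\psi\le0$.

Now let $K$ be smooth and $\psi$ smooth up to the boundary. There
$\chi=\tau e^{i\phi}$ with $\tau\ge0$. Put
$\mu=\omega\cdot e^{i\phi}=\sigma-\tau$. Along $\partial K$,
Eqs.~(\ref{recipe}) reduce to
\begin{equation}
dz=\frac{e^{i\Theta}}{\Delta}\,dp,\qquad
\frac{d\Theta}{ds}=-2\mu . \label{edge}
\end{equation}
If $r_K$ is the radius of curvature of $\partial K$, the normal angle
and the curvature of the droplet are thus
\begin{equation}
\theta=\phi+\Theta,\qquad k=\frac{\Delta}{r_K}-2\mu . \label{curv}
\end{equation}
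On the boundary, $\xi$ is the capillarity vector of Hoffman and Cahn
\cite{HC}.

Appendices \ref{exist}--\ref{limit} show that, for every $K$,
Eq.~(\ref{EL}) has a solution that is Lipschitz on $K$, smooth in
$K^\circ$, and obeys
\begin{equation}
|\omega|\le C,\qquad\Delta\ge c>0 . \label{apriori}
\end{equation}
They show that it is the unique maximizer, that $z$ is bi-Lipschitz,
and that $\theta=\phi+\Theta$ almost everywhere on the boundary. This
proves (i). Since $\Theta$ is continuous and $\phi$ is monotone along
$\partial K$, it also proves (iv). Statement (ii) is proved in
Appendix \ref{area}.

The energy of this droplet is easily found. By Eq.~(\ref{support}),
$\xi\cdot n=\sigma(\theta-\Theta)$ almost everywhere on the boundary.
The divergence of $\xi$ is $2\lambda$, so
$H_{\rm line}=2\lambda A(\lambda)$. The elastic energy density is
$|b|^2$, so Eq.~(\ref{jac}) gives
$H_{\rm el}+\lambda A(\lambda)=\int_K\Delta^{-1}d^2p$. Finally,
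$\rho-\Delta^{-1}=V\cdot\nabla\psi$ integrates to zero. Therefore
\begin{equation}
H[\Omega_\lambda,\Theta_\lambda]=m(\lambda)+\lambda A(\lambda).
\label{value}
\end{equation}

\section{Comparison with an arbitrary droplet} \label{bound}

\subsection{A sharp inequality}

We now show that every droplet satisfies, for every $\lambda>0$,
\begin{equation}
H_{\rm el}+\frac{H_{\rm line}^2}{4\lambda A}\ge m(\lambda).
\label{sharp}
\end{equation}
The trial function $\psi=0$ and the bound $\rho\le1/\lambda$ show that
$\lambda m\rightarrow|K|$ as $\lambda\rightarrow\infty$. For a uniform
texture Eq.~(\ref{sharp}) thus contains Wulff's inequality,
$H_{\rm line}^2\ge4|K|A$.

We may take $\Theta$ harmonic, since otherwise the harmonic function
with the same trace has strictly smaller elastic energy. For $r<1$ put
$F_r(w)=F(rw)$, and let $\Omega_r$ be the image of the unit disc under
$F_r$. Because $\partial\Omega$ is rectifiable, $F_r'\rightarrow F'$
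in $L^1$ and almost everywhere on the unit circle \cite{Pomm}. Also
$\Theta\circ F_r$ converges almost everywhere to the trace. The area
and both energies of $(\Omega_r,\Theta)$ therefore converge to those
of $(\Omega,\Theta)$.

Choose a smooth function $f_r$ on $\partial\Omega_r$ with
$0\le f_r-\sigma(\theta-\Theta)\le1-r$, and solve
\begin{equation}
\nabla^2U=2\lambda_r\ \mbox{ in }\Omega_r,\qquad
\frac{\partial U}{\partial n}=f_r . \label{neumann}
\end{equation}
Solvability fixes the constant $\lambda_r$, and
$\lambda_r\rightarrow H_{\rm line}/2A$. In this Section we define
\[
\xi=\nabla U,\qquad p=e^{-i\Theta}\xi,\qquad b=i\Theta_{\bar z},
\]
so that $\xi_z=\lambda_r$.

For $p_0\in K^\circ$, Eq.~(\ref{K}) gives
$(p-p_0)\cdot e^{i(\theta-\Theta)}>0$ on $\partial\Omega_r$. The
vector $e^{i(\theta-\Theta)}$ winds once around the origin. Hence the
map $p$ sends $\partial\Omega_r$ outside $K^\circ$, and has degree one
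over every point of $K^\circ$.

Let $\psi$, $\rho$ and $\omega$ be the fields of the maximizer for the
given $\lambda$, evaluated at $p(z)$ wherever $p(z)\in K^\circ$. Put
\[
\beta=e^{i\Theta}\omega,\qquad
B=(b\cdot\nabla)\xi=\lambda_rb+\xi_{\bar z}\bar b .
\]
The Jacobian of $p$ is
\[
J=|\lambda_r+\xi\bar b|^2-|\xi_{\bar z}-\xi b|^2
=\lambda_r^2-|\xi_{\bar z}|^2+2\xi\cdot B .
\]
Since $b\cdot\nabla\Theta=0$, we also have
$b\cdot\nabla(\psi\circ p)=\rho\,(\xi-\beta)\cdot B$. Expanding the
squares below and using $\rho(\lambda+|\beta|^2)=1$, we obtain the
identity
\begin{eqnarray}
\frac{\lambda_r^2}{\lambda}+|b|^2
&=&\rho J-2b\cdot\nabla(\psi\circ p)+D_r , \label{calib}\\
D_r&=&\frac{\rho}{\lambda}\,|\lambda_r\beta-\lambda b|^2
+\rho\,|\xi_{\bar z}-\beta b|^2 . \label{squares}
\end{eqnarray}

Extend $\rho$ and $\psi$ by zero outside $K^\circ$. Where
$p(z)\notin K^\circ$, let $D_r$ be the whole left side of
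Eq.~(\ref{calib}). The function $\psi\circ p$ is Lipschitz, and its
gradient vanishes almost everywhere on its zero set. So
Eq.~(\ref{calib}) now holds almost everywhere in $\Omega_r$.

By the degree formula, the integral of $\rho J$ is $m(\lambda)$. The
next term integrates to zero, because $b$ has no divergence and
$\psi\circ p$ vanishes on $\partial\Omega_r$. Thus
\begin{equation}
H_{\rm el}+\frac{H_{\rm line}^2}{4\lambda A}-m(\lambda)
=\lim_{r\rightarrow1}\int_{\Omega_r}D_r\,d^2z\ge0 , \label{deficit}
\end{equation}
which is Eq.~(\ref{sharp}).

The choice $\lambda=H_{\rm line}/2A$ gives
$H\ge m(\lambda)+\lambda A$, and Eq.~(\ref{main}) follows. By (ii),
the minimum in Eq.~(\ref{main}) is attained only where $A(\lambda)=A$.
By Eq.~(\ref{value}), the constructed droplet achieves it.

\subsection{The case of equality}

Suppose a droplet gives equality in Eq.~(\ref{main}). Then $\Theta$ is
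harmonic, the number $\lambda=H_{\rm line}/2A$ satisfies
$A(\lambda)=A$, and the limit in Eq.~(\ref{deficit}) is zero.

The function $U\circ F_r-\frac12\lambda_r|F_r|^2$ is harmonic in the
unit disc, and its normal derivative is bounded in $L^1$. The
antiholomorphic functions $\xi-\lambda_rz$ are therefore locally
bounded. Along a subsequence, $\xi$ converges with all derivatives on
compact subsets of $\Omega$, and $D_r\rightarrow0$ almost everywhere.

At any point where $D_r\rightarrow0$, the value of $p$ eventually lies
in $K^\circ$, and Eq.~(\ref{squares}) forces $\beta\rightarrow b$. In
view of Eq.~(\ref{apriori}), the limiting fields obey
\[
p\in K,\qquad\xi_z=\lambda,\qquad\xi_{\bar z}=b^2,\qquad
\lambda+2\xi\cdot b-|b|^2\ge c .
\]
By continuity these relations hold throughout $\Omega$. They give
\[
J=(\lambda+|b|^2)(\lambda+2\xi\cdot b-|b|^2)>0 .
\]
So $p$ is an open map and takes its values in $K^\circ$. There
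$\omega$ is continuous, and hence $b=e^{i\Theta}\omega(p)$.

We have recovered Eqs.~(\ref{lab}), and with them
Eqs.~(\ref{recipe}). Integration shows that, after a rigid motion,
$\Omega\subset\Omega_\lambda$ and $\Theta=\Theta_\lambda$ on $\Omega$.
The two domains have equal areas, so they have the same closure. Since
both are Jordan domains, they coincide. This completes the proof of
(iii).

\section{Cusps and examples} \label{cusps}

According to (iv), elasticity neither creates nor removes a cusp, and
it does not change the cusp angle. A facet of $K$ becomes an arc that
meets the director at a constant angle.

We can also bound the sharpness of a rounded tip. Let $\sigma$ be
$C^\infty$ with $\sigma+\sigma''>0$. Then $K$ is smooth, and its
boundary is $p=(\sigma+i\sigma')e^{i\phi}$ with
$r_K=\sigma+\sigma''$. Equations (\ref{Delta}) and (\ref{curv}) give
\[
(\sigma+\sigma'')\,k=\lambda+\sigma'^2+\sigma''^2-(\mu+\sigma'')^2 .
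\]
Moreover $\mu\le\sigma$ and $\lambda A\le m\le|K|/\lambda$. Restoring
$\kappa$, we find
\begin{equation}
-\frac{\sigma}{\kappa}<k\le\frac{1}{\sigma+\sigma''}
\left[\sqrt{\frac{|K|}{A}}+\frac{\sigma'^2+\sigma''^2}{2\kappa}\right].
\label{kbound}
\end{equation}
The curvature stays bounded as $A\rightarrow\infty$.

\subsection{$\sigma(\phi)=\sigma_0+a_1\cos\phi$} \label{circle}

Let $Y=2\psi_{zz}=\bar b^2-\bar b_z$, a holomorphic function. By
Eq.~(\ref{torsion}), $\Omega_\lambda$ is a disc exactly when
$Y\equiv0$. If the disc is $|z|<R_0$, then
$\psi=\frac12\lambda(|z|^2-R_0^2)$. One possibility is $b\equiv0$, for
which $K$ is a disc centered at the origin. Otherwise, after a
rotation, $\bar b=1/(R_B-z)$, with $R_B>R_0$ because $b$ is bounded.
Up to a constant in $\Theta$, which rotates $K$, we then have
\begin{eqnarray}
\Theta&=&2\arg(R_B-z),\qquad
p=-\lambda R_B+\frac{1+\lambda(R_B^2-|z|^2)}{R_B-z},\nonumber\\
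\Delta&=&|b|^2\left[1+\lambda(R_B^2-|z|^2)\right]. \label{boojum}
\end{eqnarray}
This is the virtual boojum. On $|z|=R_0$ the map $p$ is a M\"obius
transformation, whose image is the circle with center and radius
\begin{equation}
a_1=\frac{R_B}{R_B^2-R_0^2},\qquad
\sigma_0=\lambda R_0+a_1\frac{R_0}{R_B}. \label{params}
\end{equation}

Conversely, let $0<a_1<\sigma_0$ and $R_0$ be given. (The sign of
$a_1$ is changed by $\Theta\rightarrow\Theta+\pi$.) The Wulff shape is
the disc with center $a_1$ and radius $\sigma_0$, and
Eqs.~(\ref{params}) determine $R_B>R_0$ and $\lambda>0$. The map $p$
in Eq.~(\ref{boojum}) has positive Jacobian and is one to one on the
boundary, so it is a diffeomorphism onto $K$. Equations (\ref{lab})
and (\ref{torsion}) hold. Hence $\psi$ solves Eq.~(\ref{EL}) and is
the maximizer.

{\em The circle with a virtual boojum is therefore the unique global
minimum at every size.} With $\kappa$ restored,
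\[
R_B=\frac{\kappa}{a_1}\left[1+\sqrt{1+(a_1R_0/\kappa)^2}\right],
\]
which is the value found by RB. They left open why the circle survives
this anisotropy. The calculation above shows that the optimal droplet
is a disc if and only if $K$ is a disc, and a first harmonic only
translates $K$.

\subsection{$\sigma(\phi)=\sigma_0+a_1\cos\phi+a_2\cos2\phi$}

We again require $\sigma>0$. Here
$\sigma+\sigma''=\sigma_0-3a_2\cos2\phi$. For $3|a_2|<\sigma_0$ the
minimizer has a $C^\infty$ boundary at every size and obeys
Eq.~(\ref{kbound}). This range includes the values $a_2/\sigma_0=0.05$
and $0.25$ used by RB. The threshold agrees with the local criterion
of Refs.~\cite{GF,RL}.

For $3|a_2|>\sigma_0$ it is enough to find the corners of $K$. After
translating and rotating $K$ we may take $a_1=0$ and $a_2>0$. The
curve $(\sigma+i\sigma')e^{i\phi}$ has imaginary part
$(\sigma_0-2a_2-a_2\cos2\phi)\sin\phi$. It crosses itself on the real
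axis where $\cos2\phi=\sigma_0/a_2-2$, and $K$ is what remains when
the two swallowtails are removed. By (iv), the deformable droplet has
exactly two cusps. The excluded angle of each, $\pi$ minus the
interior angle, is
\begin{equation}
\arccos\left(\frac{\sigma_0}{|a_2|}-2\right).
\end{equation}
It does not depend on $A$, $\kappa$ or $a_1$. The case $a_1=0$ is the
two-dimensional nematic droplet of Ref.~\cite{BOS}.

\section{Conclusions and consequences for experiment}

The joint minimization of Eq.~(\ref{H}) over shape and texture reduces
to the concave problem (\ref{m}) on a fixed, known domain. The
minimizer is unique at every area. By (ii) and (iii), the least energy
is a continuously differentiable, strictly concave function of $A$,
with slope $\lambda$. There is thus no first-order transition among
defect-free, simply connected droplets as the size is varied.

Measured cusp angles do depend on size \cite{Fang}. If the droplets
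are minimizers of Eq.~(\ref{H}), these must be apparent angles, read
at a finite distance from the tip as in Ref.~\cite{RL}. For a rounded
tip, Eq.~(\ref{kbound}) gives the length scale below which the
rounding should be visible.

The result does not cover unequal Frank constants, holes or interior
defects. An interior defect can be favored in a large droplet
\cite{PL}. Nor have we classified the stationary droplets that are not
global minima.

\appendix

\section{On the solvability of the equation for $\psi$} \label{exist}

In this Appendix and the next, $K$ is smooth, $0\in K^\circ$, and
$\sigma$ stands for $p\cdot e^{i\phi}$ on $\partial K$. A solution of
Eq.~(\ref{EL}) means one that is smooth up to the boundary, with
$\Delta>0$. Define
\begin{equation}
h=1-2\psi\ge1,\qquad G=\Delta-h|\omega|^2 . \label{G}
\end{equation}
On the boundary $G=\lambda+2\tau\mu$. We first show that {\em a
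solution with $G\ge0$ on $K$ has $G>0$ on $K$.}

Where $b=0$ we have $G=\lambda$. Elsewhere $v=1/\bar b$ is holomorphic
in the local coordinate $z$, and we consider
\[
P=\frac{G}{|b|^2}=\lambda|v|^2+2v\cdot g+2\psi .
\]
Using $g_z=\lambda$, $\bar g_z=Y$ and $1+v_z=v^2Y$, we find
\begin{equation}
P_z=v^2Y(\lambda\bar v+\bar\xi),\qquad
P_{z\bar z}=\lambda|v^2Y|^2 . \label{P}
\end{equation}
The factor $\lambda\bar v+\bar\xi$ never vanishes, because
$2\,{\rm Re}[b(\lambda\bar v+\bar\xi)]=\Delta+\rho^{-1}$. Locally,
then, $|P_{z\bar z}|\le C|P_z|$, and the strong maximum principle
applies. An interior zero of $G$ would force $G\equiv0$. It is
therefore enough to exclude a zero on the boundary.

At such a zero, rotate the droplet so that $n=1$. Then $g=\tau$ and
$\lambda=-\tau(b+\bar b)$, so $\tau>0$ and $\mu={\rm Re}\,b<0$.
Equation (\ref{P}) becomes
\[
P_z=\frac{Y(b-\tau)}{|b|^2}.
\]
At a boundary minimum $P_z$ is real and nonpositive. Since
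${\rm Re}(b-\tau)<0$, we get ${\rm Re}\,Y\ge0$. On the other hand,
differentiating $\psi=0$ twice along the boundary gives
$\lambda-{\rm Re}\,Y=\tau k$. By Eq.~(\ref{curv}),
\[
{\rm Re}\,Y=\lambda+2\tau\mu-\frac{\tau\Delta}{r_K}
=-\frac{\tau\Delta}{r_K}<0 .
\]
This contradiction proves the claim.

Next let $L=\max_K|p|$. If $G\ge0$, then $\Delta\ge|\omega|^2$, and
Eq.~(\ref{Delta}) gives
\[
2|\omega|^2\le\lambda+2L|\omega|,\qquad
\Delta\ge\max\left\{|\omega|^2,\
\lambda-2L|\omega|-|\omega|^2\right\}.
\]
These are the bounds (\ref{apriori}). The constants depend only on
$\lambda$ and an upper bound for $L$, and are locally uniform in
$\lambda$. Consequently $\nabla\psi$ is bounded and Eq.~(\ref{EL}) is
uniformly elliptic, with bounded coefficients. The global H\"older
estimate for the gradient and the Schauder estimates \cite{GT} then
bound all derivatives of $\psi$.

We now apply the method of continuity. Let $K_0$ be the unit disc, and
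consider the smooth sets $K_t=(1-t)K_0+tK$. Let $I$ be the set of
$t\in[0,1]$ for which $K_t$ has a solution with $G>0$.
\begin{itemize}
\item $I$ contains $0$: take $\psi=(|p|^2-1)/2\lambda$, for which
$\omega=0$.
\item $I$ is open by the implicit function theorem. The linearized
operator is elliptic and has no term of order zero, so its Dirichlet
problem is uniquely solvable.
\item $I$ is closed. The estimates give a limiting solution with
$G\ge0$, and then $G>0$ by the claim.
\end{itemize}
Hence $K$ has a solution with $G>0$.

\section{Absence of self-overlap} \label{overlap}

Equation (\ref{jac}) shows only that $z$ is locally one to one. We
extend it to a map from the surface of the cylinder $K\times[0,1]$ to
the Riemann sphere, defined by
\begin{equation}
z\ \mbox{ on the bottom},\qquad
z+\frac{t}{\bar\xi}\ \mbox{ on the side},\qquad
Z=z+\frac{h}{\bar\xi}\ \mbox{ on the top}.
\end{equation}
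Here $t\in[0,1]$ is the height. The map is continuous, since $h=1$ on
$\partial K$. Orient the surface so that $p$ is a positive coordinate
on the bottom. Then $(t,s)$ are positive coordinates on the side, and
$p$ is a negative coordinate on the top.

On the side, the Jacobian with respect to $(t,s)$ is
\[
|p|^{-2}\left(\sigma+t\,\frac{d\arg\xi}{ds}\right),\qquad
\frac{d\arg\xi}{ds}=\frac{\sigma\Delta}{|p|^2}-2\mu .
\]
The bracket is linear in $t$ and equals $\sigma$ at $t=0$. At $t=1$ it
equals
\[
2\tau+\frac{\sigma(\lambda-\tau^2)}{|p|^2}
\ge\frac{\sigma}{|p|^2}(\lambda+2\sigma\tau-\tau^2)
\ge\frac{\sigma\lambda}{2|p|^2}.
\]
We used $|p|\ge\sigma$, and then $G=\lambda+2\tau(\sigma-\tau)\ge0$.
The Jacobian is thus positive.

On the top, Eqs.~(\ref{lab}) and (\ref{torsion}) give
\[
\bar\xi^2Z_z=\bar b(\bar\xi-h\bar b),\qquad
\bar\xi^2Z_{\bar z}=-(h\lambda+g\bar\xi).
\]
The difference of the squared moduli factorizes:
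\begin{equation}
|\xi|^4\left(|Z_{\bar z}|^2-|Z_z|^2\right)
=\left[G+|g|^2+(h-1)\lambda\right]
\left[h\lambda+|g|^2+(h-1)|b|^2\right]. \label{factor}
\end{equation}
The second factor is at least $\lambda$. The first is a sum of
nonnegative terms, and if the last two vanish then $G=\lambda$. Since
$(p,\omega,h)$ stays in a bounded set, the first factor has a positive
lower bound by compactness. To pass to the spherical metric one
divides Eq.~(\ref{factor}) by $(|\xi|^2+|h+z\bar\xi|^2)^2$. With
$z(0)=0$ this quantity is bounded above and below, including where
$\xi=0$.

On all three faces the map is therefore an orientation-preserving
immersion up to the edges. Adjacent faces are sent to opposite sides
of the image of their common edge, so the map is a local homeomorphism
there too. A local homeomorphism of one sphere to another is a
covering, and hence a homeomorphism.

On each face the derivative is bounded and the Jacobian is bounded
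below. The inverse map is therefore Lipschitz. It follows that $z$ is
bi-Lipschitz on $K$, with constants depending only on $\lambda$ and on
positive upper and lower bounds for $\sigma$.

\section{Wulff shapes with corners and facets} \label{limit}

For a general $K$, take smooth $K_j\subset K$ converging to $K$, and
normalize $\Theta_j(0)=z_j(0)=0$. By Eq.~(\ref{apriori}), the
functions $\psi_j$, $\Theta_j$ and $z_j$ are uniformly Lipschitz.
Extend them to $K$ with the same property. A subsequence converges
uniformly on $K$. By interior elliptic estimates it also converges
with all derivatives on compact subsets of $K^\circ$. The limit
satisfies Eqs.~(\ref{recipe}), (\ref{EL}) and (\ref{apriori}), and has
$G\ge0$. By Appendix \ref{overlap}, the limit $z$ is bi-Lipschitz.

Parameterize $\partial K_j$ by the polar angle, as $\gamma_j$. By
convexity, $\gamma_j'\rightarrow\gamma'$ boundedly and almost
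everywhere. Equation (\ref{edge}) reads
$(z_j\circ\gamma_j)'=e^{i\Theta_j}\gamma_j'/\Delta_j$. Taking a
weak-$*$ limit of $1/\Delta_j$, we obtain
\[
(z\circ\gamma)'=f\,e^{i\Theta}\gamma' ,
\]
where $f$ lies between two positive constants. Thus
$\theta=\phi+\Theta$ almost everywhere.

The field $V$ is bounded and has no divergence. For any competitor
$\tilde\psi$ in Eq.~(\ref{m}), concavity gives
\[
\int_K\left[\rho(p,\nabla\tilde\psi)-\rho(p,\nabla\psi)\right]d^2p
\le\int_KV\cdot\nabla(\tilde\psi-\psi)\,d^2p=0 ,
\]
with equality only for $\tilde\psi=\psi$. So $\psi$ is the unique
maximizer, and the whole sequence converges. The same compactness and
uniqueness show that $\psi$ depends continuously on $\lambda$, with
all derivatives on compact subsets of $K^\circ$. By bounded
convergence, $m(\lambda)$ and $A(\lambda)=\int_K\rho\Delta^{-1}d^2p$
are continuous, and they are the limits of the corresponding
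quantities for $K_j$.

\section{On the dependence of the area on the pressure} \label{area}

Let $K$ first be smooth. By the implicit function theorem, $\psi$
depends smoothly on $\lambda$. Stationarity, together with
Eqs.~(\ref{derivs}) and (\ref{jac}), gives $m'=-A$.

To estimate $m''$, use $t\psi$ as a trial function at pressure
$\lambda/t$, with $t$ near $1$. The integrand is then $tu$, where $u$
is the larger root of
\[
\lambda u^2+t|up-q|^2=u .
\]
Put $\eta=|\omega|^2/\Delta$. Differentiating twice at $t=1$, where
$u=\rho$, we find
\[
\frac{du}{dt}=-\frac{\rho}{\Delta}|\omega|^2,\qquad
\frac{d^2u}{dt^2}=\frac{2\rho}{\Delta}
\left(|\omega|^2-\lambda\eta-\eta^2|\chi|^2\right).
\]
Now $m(\lambda/t)\ge\int_Ktu\,d^2p$, with equality at $t=1$.
Comparison of the second derivatives gives
\begin{equation}
-\lambda^2A'(\lambda)\ge2\int_{\Omega_\lambda}
\left[\lambda(1-\eta)-\eta^2|g|^2\right]d^2z . \label{second}
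\end{equation}

The inequality $G\ge0$ says that $\eta\le1/h$. By Eq.~(\ref{torsion})
and an integration by parts,
\[
\int_{\Omega_\lambda}\frac{|g|^2}{h^2}\,d^2z
=\int_{\Omega_\lambda}\nabla_z\psi\cdot\nabla_z\frac{\psi}{h}\,d^2z
=\lambda\int_{\Omega_\lambda}\left(1-\frac1h\right)d^2z .
\]
Equation (\ref{second}) therefore implies
\begin{equation}
-A'(\lambda)\ge\frac{2}{\lambda}\int_{\Omega_\lambda}
\left(\frac1h-\eta\right)d^2z
=\frac{2}{\lambda}\int_K\frac{\rho\,G}{h\Delta^2}\,d^2p .
\label{mono}
\end{equation}
Once integrated over $\lambda$, both $m'=-A$ and Eq.~(\ref{mono}) pass
to a general $K$, by Appendix \ref{limit} and bounded convergence.

The right side of Eq.~(\ref{mono}) is positive unless $G\equiv0$. In
that case Eq.~(\ref{P}) would give $Y\equiv0$. By the first paragraph
of Section \ref{circle}, either $b\equiv0$ and $G=\lambda$, or
Eq.~(\ref{boojum}) holds and $G=\lambda|b|^2(R_B^2-R_0^2)>0$. Both
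contradict $G\equiv0$. Hence $A$ is strictly decreasing.

Finally, $\lambda A\le m\le|K|/\lambda$, while the isoperimetric
inequality gives $2\lambda A=H_{\rm line}\ge\sqrt{4\pi A}\,\min\sigma$.
Thus
\[
\frac{\pi(\min\sigma)^2}{\lambda^2}\le A(\lambda)
\le\frac{|K|}{\lambda^2},
\]
and $A$ takes every positive value. This proves (ii).

\end{document}
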